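\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\renewcommand{\thesection}{\Alph{section}}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\shO}{\mathscr{O}}
\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\Mmod}{\mathcal{M}}
\newcommand{\Nmod}{\mathcal{N}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\alt}{\widetilde{\alpha}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\gr}{gr}

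\begin{document}

\title{Products of Hodge ideals and the singular scheme of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the product of two Hodge ideals of a hypersurface by a higher Hodge ideal and by a power of the Jacobian ideal, with optimal indices in every dimension $n$. It follows that the $k$-th Hodge ideal is integral over the Jacobian ideal as soon as $k\ge (n-1)/2$. This is a scheme-theoretic form of the smoothness criterion of Musta\c{t}\u{a} and Popa.
\end{abstract}

\maketitle

\section{Introduction}

Consider a reduced effective divisor $D$ on a smooth complex variety $X$ of dimension $n$. Its Hodge ideals, introduced in \cite{MP1}, compare the Hodge filtration on $\shO_X(*D)$ with the filtration by order of pole:
$$F_k\shO_X(*D)=I_k(D)\otimes\shO_X\big((k+1)D\big).$$
The singular scheme of $D$ is cut out by the Jacobian ideal $J_D$. If $f$ is a local equation of $D$, then $J_D=(f)+J_f$, where $J_f=(\partial_1f,\dots,\partial_nf)$. The smoothness criterion \cite[Theorem A]{MP1} states that $D$ is smooth once a single $I_k(D)$ with $k\ge\frac{n-1}{2}$ is trivial. Since this is a local statement, it amounts to
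$$I_k(D)\subseteq\sqrt{J_D}\qquad\text{for all}\quad k\ge\tfrac{n-1}{2}.$$

The criterion has been refined in several ways. Saito \cite{Sa5} showed that the triviality of $I_k(D)$ is governed by the minimal exponent $\alt$. At a singular point one has $\alt\le n/2$ by \cite{Sa4}, with equality only at a node by \cite{DM}. Containments in symbolic powers of the reduced singular locus are given in \cite[Theorem E]{MP1} and \cite[Theorem 1.3]{SY}. Concerning the scheme structure, Jung, Kim, Saito and Yoon \cite[Theorem 2]{JKSY} proved a result which gives $I_k(D)\subseteq J_D$ for $k+1>n-\alt$. For general $D$ this requires $k\ge n-1$, twice the threshold above.

Our first result shows that the Hodge ideals see the scheme structure from the original threshold on. A bar denotes integral closure.

\begin{introthm}\label{thmA}
Let $k\ge\frac{n-1}{2}$, and put $q=k+1-\lfloor n/2\rfloor\ge1$. Then
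$$I_k(D)^2\subseteq J_D^{\,q}\cdot I_k(D)+\shO_X(-D)\qquad\text{and}\qquad I_k(D)\subseteq\overline{J_D^{\,q}}+\shO_X(-D).$$
In particular, $I_k(D)^2\subseteq J_D$ and $I_k(D)\subseteq\overline{J_D}$.
\end{introthm}

There is no assumption on the singularities of $D$. Nodes show that the range of $k$ and the exponent $q$ are optimal. The stronger inclusion $I_k(D)\subseteq J_D$ fails in general for every $k\le n-2$, and the term $\shO_X(-D)$ cannot be dropped; see \S\ref{examples}.

Theorem \ref{thmA} comes from a multiplicative property of the whole sequence of Hodge ideals. We set $I_j(D)=\shO_X$ for $j<0$.

\begin{introthm}\label{thmB}
Let $r=\lfloor n/2\rfloor$. For all $k,l\ge0$, the following hold modulo $\shO_X(-D)$:
\begin{enumerate}
\item $I_k(D)\cdot I_l(D)\subseteq I_{k+l+1-r}(D)$.
\item $I_k(D)\cdot I_l(D)\subseteq J_D^{\,k+l+2-n}\cdot I_{n-1-r}(D)$, provided that $k+l\ge n-2$.
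\end{enumerate}
\end{introthm}

Part (1) goes in the direction opposite to the subadditivity theorems of \cite{DEL} and \cite{MP2}, in that it bounds a product from above. Both parts are equalities at a node when $k,l\ge r-1$. The exponent of $J_D$ in (2) is optimal for every $n\ge2$ and all $k$ and $l$ in the stated range.

The proofs use the microlocal $V$-filtration $\Vt^\bullet(f)$, recalled in \S\ref{micro}. Modulo $f$, its terms are the Hodge ideals of $D$, and more generally those of the $\QQ$-divisors $\alpha D$ with $0<\alpha\le 1$; see \cite{Sa5}, \cite{MP3}. For a nonzero germ $f$ on $(\CC^n,0)$ of multiplicity at least $2$, we put
$$\sigma(f)=\begin{cases}\alt(f)&\text{if $f$ is a simple (that is, $ADE$) singularity,}\\ \frac{n-1}{2}&\text{otherwise.}\end{cases}$$
The second case includes all non-isolated singularities. In both cases $\sigma(f)\le n/2$.

\begin{introthm}\label{thmC}
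For all $\beta,\gamma\in\QQ$, setting $p=\max\{0,\lceil\beta+\gamma-n\rceil\}$, we have
$$\Vt^\beta(f)\cdot\Vt^\gamma(f)\ \subseteq\ J_f^{\,p}\cdot\Vt^{\beta+\gamma-\sigma(f)-p}(f)\ \subseteq\ \Vt^{\beta+\gamma-\sigma(f)}(f).$$
\end{introthm}

Two special cases were known. Taking $\beta=\alt(f)$, the inclusion of the product in $J_f$ for $\beta+\gamma>n$ is \cite[Theorem 2]{JKSY}. For an isolated singularity, the same inclusion for arbitrary $\beta$ is the classical orthogonality of the $V$-filtration under the residue pairing \cite{Va}, \cite{Sa3}. In particular, the assertion $I_k(D)^2\subseteq J_D$ in Theorem \ref{thmA} is essentially classical for isolated singularities. To our knowledge, the integrality in Theorem \ref{thmA} and the inclusion in $\Vt^{\beta+\gamma-\sigma(f)}(f)$ are new even in that case.

Combined with vanishing on projective space, Theorem \ref{thmA} gives a version for thickened points of the case $m=2$ of \cite[Corollary H]{MP1}.

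\begin{introcor}\label{corD}
Let $D\subset\PP^n$ be a reduced hypersurface of degree $d$, and let $q\ge1$. The subscheme defined by $\overline{J_D^{\,q}}+\shO_{\PP^n}(-D)$ at the isolated singular points of $D$ imposes independent conditions on hypersurfaces of degree at least $(\lfloor n/2\rfloor+q)d-n-1$.
\end{introcor}

As in \cite{DEL} and \cite{MP2}, we work on $X\times X$ and restrict to the diagonal. The function $f(x)-f(x')$ produces the power of $J_f$. The function $f(x)+bf(x')$ produces the shift in the index, and a short argument with the Morse lemma gives the shift $n/2$. This suffices for Theorem \ref{thmB} when $n$ is even. For odd $n$ one needs the shift $(n-1)/2$, which is false for simple singularities, and most of the work goes into proving it for all others. In Section \ref{nonsimple} we do this by degenerating $f$ to a weighted initial form, and showing that for transcendental $b$ one of the $n$ equations of the diagonal can be imposed at no cost.

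\section{Preliminaries}

We write $e=\frac{n-1}{2}$. Non-positive powers of an ideal are the unit ideal, and $\fm$ is the ideal of the origin.

\subsection{The microlocal $V$-filtration}\label{micro}
Let $f$ be a nonconstant function on a smooth variety or complex manifold $Y$. The direct image of $\shO_Y$ by the graph of $f$ is
$$B_f=\bigoplus_{j\ge0}\shO_Y\,\partial_t^j\delta,\qquad t\delta=f\delta,\qquad \partial_i\delta=-(\partial_if)\,\partial_t\delta,$$
filtered by $F_kB_f=\bigoplus_{j\le k}\shO_Y\partial_t^j\delta$. Its $V$-filtration is the unique exhaustive, decreasing, discrete, left-continuous filtration indexed by $\QQ$ with the following properties:
\begin{itemize}
\item each $V^\alpha$ is coherent over $\Dmod_Y[t,\partial_tt]$;
\item $tV^\alpha\subseteq V^{\alpha+1}$, with equality for $\alpha>0$, and $\partial_tV^\alpha\subseteq V^{\alpha-1}$;
\item $\partial_tt-\alpha$ is nilpotent on $\gr_V^\alpha$.
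\end{itemize}
For $\gamma=k+\alpha$, with $k\ge0$ an integer and $0<\alpha\le1$, define
$$\Vt^\gamma(f)=\{h\in\shO_Y\mid h\,\partial_t^k\delta\in V^\alpha B_f+F_{k-1}B_f\},$$
and put $\Vt^\gamma(f)=\shO_Y$ for $\gamma\le0$. These ideals form a decreasing, discrete, left-continuous filtration; see \cite[\S1.3]{Sa5}. They are trivial away from the singular locus of $\{f=0\}$, and are unchanged when $f$ is multiplied by a nonzero constant. They are compatible with analytification and with products by a manifold. The minimal exponent $\alt(f)$ at a point is the largest $\gamma$ for which $\Vt^\gamma(f)$ is trivial there. By \cite[(1.1.7)]{JKSY},
\begin{equation}\label{Jshift}
J_f\cdot\Vt^\gamma(f)\subseteq\Vt^{\gamma+1}(f).
\end{equation}
We use the following results.

\begin{enumerate}
\item[(V1)] If $f$ defines the reduced divisor $D$, then $I_k(D)+(f)=\Vt^{k+1}(f)+(f)$ \cite[Theorem 1]{Sa5}.
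\item[(V2)] At points where $f_1(x)=f_2(x')=0$, we have
$$\Vt^\gamma\big(f_1(x)+f_2(x')\big)=\sum_{\gamma_1+\gamma_2=\gamma}\Vt^{\gamma_1}(f_1)\boxtimes\Vt^{\gamma_2}(f_2)$$
\cite[Theorem 2.2 and (2.2.3)]{MSS}.
\item[(V3)] If $\varphi\colon Y'\to Y$ is a morphism with $Y'$ smooth and $f\circ\varphi\ne0$, then $\Vt^\gamma(f\circ\varphi)\subseteq\Vt^\gamma(f)\cdot\shO_{Y'}$. This is \cite[Theorem 1.2]{SY} for the inclusion of a smooth hypersurface. The general case follows by factoring $\varphi$ through its graph.
\item[(V4)] If $Q$ is a nondegenerate quadratic form in $d$ variables, then $\Vt^\gamma(Q)=\fm^{\lceil\gamma-d/2\rceil}$ \cite[\S2.2]{Sa5}.
\item[(V5)] For $0<\gamma\le1$, the ideal $\Vt^\gamma(f)$ is the multiplier ideal of $f^{\gamma'}$, for $\gamma'$ slightly smaller than $\gamma$ \cite[Theorem 0.1]{BS}.
\end{enumerate}

\subsection{Vanishing cycles}
Let $\Phi_f=\bigoplus_{0\le\alpha<1}\gr_V^\alpha B_f$. We let $F_k\Phi_f$ be induced by $F_kB_f$ on the summands with $\alpha\neq0$, and by $F_{k+1}B_f$ on the summand with $\alpha=0$. Up to a shift of $F$, this filtered $\Dmod_Y$-module underlies the mixed Hodge module of vanishing cycles. It is supported on the singular locus of $\{f=0\}$, and $F_{-1}\Phi_f=0$. Moreover,
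\begin{equation}\label{grPhi}
\gr_k^F\Phi_f=\bigoplus_{k<\gamma\le k+1}G^\gamma(f),\qquad\text{where}\quad G^\gamma(f)=\Vt^\gamma(f)/\Vt^{>\gamma}(f).
\end{equation}
If $\gamma=j+\alpha$ with $j\in\ZZ$ and $0\le\alpha<1$, the class of $h$ in $G^\gamma(f)$ corresponds to that of an element of $V^\alpha B_f$ with leading term $h\partial_t^j\delta$. The symbol of $\partial_i$ acts as $-\partial_if$. For all this, see \cite[(5) and \S1.3]{Sa5} or \cite[\S1.1]{JKSY}.

We recall some properties of a filtered left $\Dmod$-module $(\Mmod,F)$ underlying a mixed Hodge module; see \cite[\S3.2, \S5.1, 5.3.1]{Sa1} and \cite{Sa2}.

\begin{enumerate}
\item[(H1)] Suppose that $\Mmod$ is supported on a coordinate subspace $\{y_1=\dots=y_d=0\}$, and let $\Mmod_0$ be the common kernel of the $y_i$, with the induced filtration. Up to a shift, $\Mmod_0$ underlies a mixed Hodge module on this subspace, and $F_k\Mmod=\bigoplus_\nu\partial_y^\nu F_{k-|\nu|}\Mmod_0$.
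\item[(H2)] Let $V$ be the $V$-filtration along a coordinate $y$. Then $V^{>0}\Mmod=V^{>0}(\Mmod[y^{-1}])$, and a section of this sheaf lies in $F_k\Mmod$ as soon as it does so on $\{y\ne0\}$. If $\Mmod$ is pure, with strict support not contained in $\{y=0\}$, then $F_k\Mmod=\sum_{i\ge0}\partial_y^i(F_{k-i}\Mmod\cap V^{>0}\Mmod)$.
\item[(H3)] $\Mmod$ has a finite filtration by Hodge submodules whose quotients are pure with strict support, and $\gr^F$ is exact. If $\Mmod$ is pure and $\pi$ is projective, then $\mathcal{H}^0\pi_+\Mmod$ is a filtered direct sum of pure modules with strict support.
\end{enumerate}

A section killed by a power of $\partial_yy-\rho$ lies in $V^\rho$. If $\partial_yy$ acts locally finitely, then $V^\rho$ is the sum of its generalized eigenspaces with eigenvalue $\ge\rho$.

\begin{lemma}\label{euler}
Let $f$ be a polynomial which is homogeneous of degree $m$ for integer weights $w_i$, of arbitrary signs, and let $\theta=\sum_iw_i\partial_ix_i$. Then $\Phi_f$ is graded by the generalized eigenspaces of $\theta$, compatibly with $F$ and with the decomposition according to $\alpha$. The ideals $\Vt^\gamma(f)$ are homogeneous, and the class in $G^\gamma(f)$ of a homogeneous $h\in\Vt^\gamma(f)$ has eigenvalue $\deg h+\sum_iw_i-m\gamma$.
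\end{lemma}

\begin{proof}
The operator $\theta+m\partial_tt$ multiplies $h\partial_t^j\delta$ by $\deg h+\sum_iw_i-mj$. It is therefore diagonalizable on $B_f$, and it preserves both $F$ and $V$. It remains to note that $\partial_tt-\alpha$ commutes with it and is nilpotent on $\gr_V^\alpha B_f$.
\end{proof}

The subquotients of $\Phi_f$ in (H3), with their Hodge filtrations, inherit this grading, since every $\Dmod$-submodule is stable under $\theta$.

\section{First estimates for products}

In \S\ref{jac} and \S\ref{isol}, $f$ is a nonzero element of $\fm^2\subseteq R=\CC\{x_1,\dots,x_n\}$.

\subsection{Powers of the Jacobian ideal, and approximation}\label{jac}

\begin{proposition}\label{minus}
For all $\beta$ and $\gamma$ we have $\Vt^\beta(f)\cdot\Vt^\gamma(f)\subseteq J_f^{\lceil\beta+\gamma-n\rceil}$.
\end{proposition}

\begin{proof}
Write $f(x)-f(x')=\sum_i(x_i-x_i')a_i(x,x')$, so that $a_i(x,x)=\partial_if$. This expresses $f(x)-f(x')$ as a pullback of the quadratic form $\sum_iy_iz_i$ in $2n$ variables. By (V2), (V3) and (V4),
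$$\Vt^\beta(f)\boxtimes\Vt^\gamma(f)\subseteq\Vt^{\beta+\gamma}\big(f(x)-f(x')\big)\subseteq(x_i-x_i',\,a_i\mid1\le i\le n)^{\lceil\beta+\gamma-n\rceil}.$$
Now set $x'=x$.
\end{proof}

The next lemma will reduce Theorem \ref{thmC} to isolated singularities. A reduction of this kind was suggested by Musta\c{t}\u{a} in \cite[Remark 2.2a]{JKSY}.

\begin{lemma}\label{approx}
If $f_1,f_2\in\fm$ are nonzero, $f_1-f_2\in\fm^N$, and $0<\epsilon\le1$, then
$$\Vt^\gamma(f_1)\subseteq\Vt^{\gamma-\epsilon}(f_2)+\fm^{\lceil N\epsilon\rceil-n}.$$
\end{lemma}

\begin{proof}
We may assume that $h=f_1-f_2$ is nonzero. Restricting $f_2(x)+h(x')$ to the diagonal, (V2) and (V3) give
$$\Vt^\gamma(f_1)\subseteq\sum_\rho\Vt^{\gamma-\rho}(f_2)\cdot\Vt^\rho(h)\subseteq\Vt^{\gamma-\epsilon}(f_2)+\Vt^\epsilon(h).$$
By (V5), $\Vt^\epsilon(h)$ is contained in the multiplier ideal of $\fm^{N\epsilon'}$ for $\epsilon'$ slightly smaller than $\epsilon$. The latter is $\fm^{\lceil N\epsilon\rceil-n}$.
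\end{proof}

\subsection{Isolated singularities}\label{isol}
Assume that $f$ has an isolated singularity. Let $\Phi_f^0\subseteq\Phi_f$ be the finite-dimensional subspace killed by $\fm$. By \eqref{grPhi}, $\gr^F\Phi^0_f$ is a graded subspace of $\bigoplus_\gamma G^\gamma(f)$. We call elements $h_j\in\Vt^{\gamma_j}(f)$ \emph{primitive generators} if their classes in the $G^{\gamma_j}(f)$ form a basis of this subspace. We write $(\partial f)^\nu=\prod_i(\partial_if)^{\nu_i}$. The first part of the following lemma is modeled on the weighted homogeneous case treated in \cite[\S2.2]{Sa5}.

\begin{lemma}\label{basis}
For any choice of primitive generators:
\begin{enumerate}
\item $\Vt^\gamma(f)$ is generated by the $h_j(\partial f)^\nu$ with $\gamma_j+|\nu|\ge\gamma$.
\item $\Vt^\gamma(f)\cap J_f^{\,p}=J_f^{\,p}\cdot\Vt^{\gamma-p}(f)$ for all $p\ge0$.
\item No $h_j$ lies in $J_f$.
\end{enumerate}
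\end{lemma}

\begin{proof}
By (H1), the elements $h_j(\partial f)^\nu$ with $\gamma_j+|\nu|=\gamma$ give a basis of $G^\gamma(f)$. Fix $c\gg0$. Those with $\gamma_j+|\nu|<c$ then give a basis of $R/\Vt^c(f)$, while the others vanish in this quotient.

The image of $\Vt^\gamma(f)$ in $R/\Vt^c(f)$ is spanned by the basis elements with $\gamma_j+|\nu|\ge\gamma$. The image of $J_f^{\,p}$ is spanned by those with $|\nu|\ge p$. This gives (3). The intersection of the two images is spanned by the basis elements satisfying both conditions, and these lie in $J_f^{\,p}\Vt^{\gamma-p}(f)$. In view of \eqref{Jshift}, (1) and (2) therefore hold modulo $\Vt^c(f)$. Since $\Vt^c(f)\subseteq\fm^{\lceil c-n\rceil}$ by Proposition \ref{minus}, we conclude by Krull's intersection theorem.
\end{proof}

\begin{lemma}\label{wh}
Suppose in addition that $f$ is homogeneous of degree $m$ for positive integer weights $w_i$, and let $|w|=\sum_iw_i$.
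\begin{enumerate}
\item Every homogeneous $h$ lies in $\Vt^{(\deg h+|w|)/m}(f)$, and $\alt(f)=|w|/m$.
\item $\Vt^\beta(f)\cdot\Vt^\gamma(f)\subseteq\Vt^{\beta+\gamma-\alt(f)}(f)$ for all $\beta$ and $\gamma$.
\item If $f$ is simple, then $\Vt^{e+i}(f)=J_f^{\,i}$ for every $i\in\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\theta$ of Lemma \ref{euler} is zero on $\Phi_f^0$. Hence by (H1) all its eigenvalues on $\Phi_f$ are $\le0$, which gives the first assertion in (1). It also follows that the $h_j$ can be chosen homogeneous, with $\deg h_j+|w|=m\gamma_j$. Thus $\gamma_j\ge|w|/m$ for all $j$, which completes (1). Next, (1) gives $h_jh_{j'}\in\Vt^{\gamma_j+\gamma_{j'}-\alt(f)}(f)$, so (2) follows from Lemma \ref{basis}(1) and \eqref{Jshift}.

The algebra $R/J_f$ vanishes above degree $nm-2|w|$, the degree of the Hessian. By Lemma \ref{basis}(3), we get $\alt(f)\le\gamma_j\le n-\alt(f)$. For a simple singularity with Milnor number $\mu$, the weights of the normal forms give
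\begin{equation}\label{ade}
e<\alt(f)\le e+\frac1{\mu+1}.
\end{equation}
Indeed, $\alt(f)-e$ equals $\frac1{\mu+1},\frac1{2\mu-2},\frac1{12},\frac1{18},\frac1{30}$ for $A_\mu,D_\mu,E_6,E_7,E_8$ respectively. Hence $e<\gamma_j<e+1$ for all $j$. By Lemma \ref{basis}(1), $\Vt^{e+i}(f)$ is generated by the $h_j(\partial f)^\nu$ with $|\nu|\ge i$, and the $h_j$ generate the unit ideal. This proves (3).
\end{proof}

\subsection{Two restriction lemmas}
We need two situations in which the restriction of $\Vt^\gamma$ to a subspace can be bounded from above.

\begin{lemma}\label{morse}
Let $g\in\CC[z,y]$, with $y=(y_1,\dots,y_d)$. Suppose that $g\equiv g_0(z)$ modulo $(y)^2$, with $g_0$ nonconstant. Then $\Vt^\gamma(g)|_{y=0}\subseteq\Vt^{\gamma-d/2}(g_0)$.
\end{lemma}

\begin{proof}
Put $\widetilde g=g+s\sum_iy_i^2\in\CC[z,s,y]$, and let $\mathfrak b=\Vt^\gamma(\widetilde g)|_{y=0}\subseteq\CC[z,s]$. Let $\Delta(z,s)$ be the Hessian determinant of $\widetilde g$ with respect to $y$, evaluated at $y=0$. It is a polynomial in $s$ with leading coefficient $2^d$.

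Near a point of $\{y=0\}$ at which $\Delta\ne0$, the Morse lemma with parameters gives analytic coordinates $(z,s,y')$ with $(y')=(y)$ and $\widetilde g=g_0(z)+\sum_i{y_i'}^2$. By (V2) and (V4), the ideals $\mathfrak b$ and $\Vt^{\gamma-d/2}(g_0)[s]$ therefore agree where $\Delta\ne0$; both are trivial where $g_0\neq0$. Since $\Delta$ is a nonzerodivisor on $\big(\CC[z]/\Vt^{\gamma-d/2}(g_0)\big)[s]$, we get $\mathfrak b\subseteq\Vt^{\gamma-d/2}(g_0)[s]$. Finally, $\Vt^\gamma(g)\subseteq\Vt^\gamma(\widetilde g)|_{s=0}$ by (V3).
\end{proof}

\begin{remark}
For a polynomial $f$, apply this to $f(z+y)+f(z-y)$. Together with (V2), it gives $\Vt^\beta(f)\Vt^\gamma(f)\subseteq\Vt^{\beta+\gamma-n/2}(f)$.
\end{remark}

For a nonconstant polynomial $g$ on an affine space $Y$, let $W_g\subseteq T^*Y$ be the closure of the set of covectors $\lambda\,dg(P)$, with $P\in Y$ and $\lambda\in\CC$. The next lemma is a variant of the transversal restriction theorem of \cite{DMST}.

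\begin{lemma}\label{nonchar}
Let $H=\{y=0\}$ be a hyperplane with $g|_H\ne0$. Let $P\in H$ be a point with $g(P)=0$ and $(P,dy)\notin W_g$. Then $\Vt^\gamma(g)|_H\subseteq\Vt^\gamma(g|_H)$ near $P$.
\end{lemma}

\begin{proof}
We work near $P$. Embed $B_g$ in $\shO_Y[g^{-1},s]g^s$ by $\delta\mapsto g^s$, so that $s=-\partial_tt$ and $t$ acts by the shift $s\mapsto s+1$. Being finitely generated over $\Dmod_Y[s,t]$, each $V^\alpha B_g$ lies in $\Dmod_Y[s]g^{s-N}$ for some $N$. By Kashiwara's theorem \cite[Theorem 5.3]{Ka}, this last module is coherent over $\Dmod_Y$, with characteristic variety $W_g$. Hence $V^\alpha B_g$ is $\Dmod_Y$-coherent and $H$ is non-characteristic for it. It follows that $V^\alpha B_g/yV^\alpha B_g$ is coherent over $\Dmod_H$ \cite[Theorem 2.4.6]{HTT}.

The images of the $V^\alpha B_g$ in $B_g/yB_g=B_{g|_H}$ thus satisfy the coherence condition in \S\ref{micro}, and they inherit the other conditions. By uniqueness they form the $V$-filtration of $B_{g|_H}$. The assertion follows by taking leading terms.
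\end{proof}

\section{Isolated singularities which are not simple}\label{nonsimple}

This section is devoted to the proof of the following statement.

\begin{proposition*}[ ]\end{proposition*}
\vspace{-\baselineskip}

\subsection{Statement and normal form}

\begin{proposition}\label{key}
If $f$ has an isolated singularity which is not simple, then
$$\Vt^\beta(f)\cdot\Vt^\gamma(f)\subseteq\Vt^{\beta+\gamma-e}(f)\qquad\text{for all}\quad\beta,\gamma\in\QQ.$$
\end{proposition}

The hypothesis is used only through the next lemma.

\begin{lemma}\label{normal}
After an analytic change of coordinates, $f$ is a polynomial whose zero locus in $\AAA^n$ is singular only at the origin, and there are positive integers $w_1,\dots,w_n,m$ and $\ell\le n$ such that:
\begin{enumerate}
\item[(a)] every monomial of $f$ has weight at least $m$;
\item[(b)] $|w|\le em$;
\item[(c)] $w_1=\dots=w_\ell$, and the critical locus of the weight $m$ part of $f$ is contained in $L=\{x_{\ell+1}=\dots=x_n=0\}$.
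\end{enumerate}
\end{lemma}

\begin{proof}
By the splitting lemma, $f=f_1(x_1,\dots,x_c)+\sum_{i>c}x_i^2$ with $f_1\in\fm^3$. By Arnold's classification \cite[\S I.2.4]{GLS}, we may assume that one of the following holds.
\begin{itemize}
\item $c\ge3$. Take $m=6$ and $\ell=c$, with $w_i=2$ for $i\le c$ and $w_i=3$ for $i>c$.
\item $c=2$ and $f_1\in\fm^4$. Take $m=4$, $\ell=2$ and $w=(1,1,2,\dots,2)$.
\item $c=2$, the cubic part of $f_1$ is $x_2^3$, and $f_1\in(x_1^2,x_2)^3$. Take $m=6$, $\ell=1$ and $w=(1,2,3,\dots,3)$. The weight $6$ part of $f_1$ is $\prod_{i=1}^3(x_2-c_ix_1^2)$. If it has a repeated factor, change $x_2$ so that this factor is $x_2$.
\end{itemize}
In each case (a), (b) and (c) hold. Now replace $f$ by its $N$-jet plus $\sum_i\lambda_ix_i^{N+1}$, for $N\gg0$ and general $\lambda_i$. The new germ is right equivalent to $f$ by finite determinacy, and its zero locus is smooth away from the origin by Bertini's theorem.
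\end{proof}

We fix such data. Note that $w$ and $m$ may be multiplied by any positive integer. Write $\tau^wx=(\tau^{w_1}x_1,\dots,\tau^{w_n}x_n)$, and put
$$\widehat f(\tau,x)=\tau^{-m}f(\tau^wx)\in\CC[\tau,x].$$
This polynomial is homogeneous of degree $m$ for $\deg x_i=w_i$ and $\deg\tau=-1$. Let $Z=\{x=0\}$ be the $\tau$-axis, and regard $L$ as a subspace of $\{\tau=0\}$. The singular locus of $\{\widehat f=0\}$ is contained in $Z\cup L$.

The automorphism $(\tau,x,t)\mapsto(\tau,\tau^wx,\tau^mt)$ of $\{\tau\ne0\}$ takes the graph of $\widehat f$ to that of $f$, preserves $\{t=0\}$, and is the identity for $\tau=1$. Consequently:
\begin{equation}\label{spec}
\text{setting $\tau=1$ identifies each graded piece of $B_{\widehat f}[\tau^{-1}]$ with $B_f$,}
\end{equation}
compatibly with $F$ and $V$. Here the grading is the one in the proof of Lemma \ref{euler}. In particular, $\Vt^\gamma(\widehat f)|_{\tau=1}\subseteq\Vt^\gamma(f)$.

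For $b\in\CC\smallsetminus\{0,-1\}$ we also consider
$$g(x,x')=f(x)+bf(x')\qquad\text{and}\qquad\widehat g(\tau,x,x')=\widehat f(\tau,x)+b\widehat f(\tau,x').$$
With $\deg x_i'=w_i$, the statement \eqref{spec} holds for $g$ as well.

\subsection{Restriction to the diagonal away from the axis}

\begin{lemma}\label{choice}
One can choose $b$ so that:
\begin{enumerate}
\item the zero locus of $g$ is singular only at the origin;
\item for every $a\in\AAA^n\smallsetminus\{0\}$ there is a linear form $\xi\ne0$ on $\AAA^n$ such that the covector $d\big(\xi(x)-\xi(x')\big)$ at the point $(0,a,a)$ is not in $W_{\widehat g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\widehat f_i=\partial\widehat f/\partial x_i$. Let $\Lambda\subseteq\AAA^{1+n}\times\PP^{n-1}$ be the closure of the graph of $[\widehat f_1:\dots:\widehat f_n]$. It is irreducible of dimension $n+1$, so $\Lambda\cap\{\tau=0\}$ has dimension at most $n$. Hence the closed set
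$$S=\{a\in\AAA^n\mid\{(0,a)\}\times\PP^{n-1}\subseteq\Lambda\}$$
has dimension at most $1$. It is stable under the weighted $\CC^*$-action, so $S\smallsetminus\{0\}$ consists of finitely many orbits. Choose a point in each of them. Let $K\subset\CC$ be the field generated by the coordinates of these points and the coefficients of $f$. We take $b$ transcendental over $K$.

The critical values of $f$ are algebraic over $K$. At a singular point $(x,x')$ of $\{g=0\}$ we therefore have $f(x)=f(x')=0$, and so $x=x'=0$. This proves (1).

For (2), suppose that the covector given by $\xi=\sum_i\xi_ix_i\neq0$ lies in $W_{\widehat g}$. By curve selection, there are $x,x'\in\CC[[u]]^n$, a nonzero $\lambda\in\CC((u))$, and $\tau=u^d$ with $d\ge1$, such that $x(0)=x'(0)=a$ and
\begin{equation}\label{arc}
\lambda\widehat f_i(\tau,x)=\xi_i+O(u),\qquad\lambda b\widehat f_i(\tau,x')=-\xi_i+O(u)\qquad\text{for all }i.
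\end{equation}
In particular $(0,a,[\xi])\in\Lambda$. If $a\notin S$, we may choose $\xi$ for which this fails, and we are done.

If $a\in S$, we may assume by homogeneity that $a\in K^n$. Choose $\xi$ with $\kappa:=\sum_iw_ia_i\xi_i\ne0$. We show that \eqref{arc} is then impossible. Put $\varphi=f(\tau^wx)$ and $\psi=f(\tau^wx')$, which lie in $u\CC[[u]]$. The chain rule gives
$$u\frac{d\varphi}{du}=\tau^m\sum_i\widehat f_i(\tau,x)\Big(d\,w_ix_i+u\frac{dx_i}{du}\Big)=\frac{\tau^m}{\lambda}\big(d\,\kappa+O(u)\big),$$
and in the same way
$$b\,u\frac{d\psi}{du}=\frac{\tau^m}{\lambda}\big(-d\,\kappa+O(u)\big).$$
Thus $\varphi$ and $\psi$ have the same order as $\tau^m/\lambda$, and the ratio of their leading coefficients is $-b$.

Let $\eta$ be a derivation of $\CC$ that vanishes on $K$ and satisfies $\eta(b)=1$. Extend it coefficientwise to $\CC((u))$. Then $\eta(\tau)=0$, and $\eta(x_i)=O(u)$ because $a_i\in K$. Hence
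$$\eta(\varphi)=\tau^m\sum_i\widehat f_i(\tau,x)\,\eta(x_i)=\frac{\tau^m}{\lambda}\,O(u).$$
So $\eta$ kills the leading coefficient of $\varphi$, and likewise that of $\psi$. This gives $\eta(b)=0$, a contradiction.
\end{proof}

From now on $b$ is chosen as in Lemma \ref{choice}.

\begin{lemma}\label{away}
For every $\gamma$, we have $\Vt^\gamma(\widehat g)|_{x'=x}\subseteq\Vt^{\gamma-e}(\widehat f)$ on $\AAA^{1+n}\smallsetminus Z$.
\end{lemma}

\begin{proof}
Off $Z$, the right-hand side is trivial except at points $(0,a)$ with $a\ne0$ and $\widehat f(0,a)=0$. At such a point choose $\xi$ as in Lemma \ref{choice}, and let $H=\{\xi(x)=\xi(x')\}$. Lemma \ref{nonchar} gives $\Vt^\gamma(\widehat g)|_H\subseteq\Vt^\gamma(\widehat g|_H)$ near $(0,a,a)$.

Parametrize $H$ by $x=z+by$ and $x'=z-y$, with $z\in\AAA^n$ and $y\in\ker\xi$. The diagonal is then $\{y=0\}$, of codimension $n-1$ in $H$, and
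$$\widehat g|_H\equiv(1+b)\widehat f(\tau,z)\mod(y)^2.$$
We conclude by Lemma \ref{morse}, with $d=n-1$.
\end{proof}

\subsection{Two degree estimates}
To extend Lemma \ref{away} across $Z$ we keep track of degrees. The next two lemmas are in the spirit of the results on Hodge filtrations under specialization in \cite{CD}, but they use only (H1)--(H3).

\begin{lemma}\label{lift}
There are primitive generators for $g$ of the form $h_j=\widehat h_j|_{\tau=1}$, where $\widehat h_j\in\Vt^{\gamma_j}(\widehat g)$ is homogeneous and $\deg\widehat h_j\ge m\gamma_j-2|w|$.
\end{lemma}

\begin{proof}
Consider a nonzero class in $\gr^F\Phi_g^0\cap G^\gamma(g)$. It is represented by some $v\in F_k\Phi_g^0$ lying in a single summand $\gr_V^\alpha B_g$, with $k<\gamma\le k+1$. For $\widehat g$, the operator in Lemma \ref{euler} is
$$\theta=\sum_iw_i\big(\partial_{x_i}x_i+\partial_{x_i'}x_i'\big)-\partial_\tau\tau.$$
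Its eigenvalues on $(\gr_V^\alpha B_{\widehat g})[\tau^{-1}]$ lie in $\ZZ-m\alpha$. By \eqref{spec}, setting $\tau=1$ identifies the generalized eigenspace for each element of $\ZZ-m\alpha$ with $\gr_V^\alpha B_g$, as a filtered space. Choose the element $\chi\in[-1,0)$, and let $\widehat v\in(F_k\Phi_{\widehat g})[\tau^{-1}]$ be the corresponding lift of $v$.

The elements $x_i\widehat v$ and $x_i'\widehat v$ are homogeneous and vanish at $\tau=1$, so they are zero. On the common kernel of the $x_i$ and $x_i'$ we have $\theta=-\partial_\tau\tau$. Hence $\widehat v$ is killed by a power of $\partial_\tau\tau+\chi$, and since $-\chi>0$, it lies in $V^{>0}$ along $\tau=0$. By (H2) we get $\widehat v\in F_k\Phi_{\widehat g}$.

By Lemma \ref{euler}, the class of $\widehat v$ in $G^\gamma(\widehat g)$ is represented by a homogeneous $\widehat h$ with
$$\deg\widehat h+2|w|-1-m\gamma=\chi\ge-1.$$
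Moreover, $\widehat h|_{\tau=1}$ represents the class we started with. Apply this to a basis of $\gr^F\Phi_g^0$.
\end{proof}

\begin{lemma}\label{torsion}
Let $h\in\Vt^\gamma(\widehat f)$ be homogeneous. If its class in $G^\gamma(\widehat f)$ is nonzero and supported on $Z$, then $\deg h+|w|-m\gamma<\gamma+1$.
\end{lemma}

\begin{proof}
Here $\theta=\sum_iw_i\partial_ix_i-\partial_\tau\tau$. The class of $h$ lies in $\gr_k^F\Phi_{\widehat f}$ for some $k<\gamma$, and has eigenvalue $\chi=\deg h+|w|-1-m\gamma$. It suffices to show that $\chi\le k$.

By (H3), there is a pure subquotient $\Nmod$ of $\Phi_{\widehat f}$, with strict support, such that $\gr_k^F\Nmod$ has a nonzero element of eigenvalue $\chi$ supported on $Z$. We have $F_{-1}\Nmod=0$, and the support of $\Nmod$ is contained in $Z$ or in $L$.

\smallskip\noindent
\emph{Case 1: the support is contained in $Z$, but not in $L$.} Apply (H1) to $Z$. On $\Nmod_0$ we have $\theta=-\partial_\tau\tau$. By (H2), $F_k\Nmod_0\subseteq V^{>-k}\Nmod_0$, so the eigenvalues of $\theta$ on $F_k\Nmod_0$ are less than $k$. The operators $\partial_i$ lower eigenvalues, so the same holds on $F_k\Nmod$.

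\smallskip\noindent
\emph{Case 2: the support is contained in $L$.} Apply (H1) to $L$. As an $\shO_L$-module, $\gr_k^F\Nmod$ is the direct sum of the $\partial_\tau^i\partial^\nu\gr^F_{k-i-|\nu|}\Nmod_0$, where $\partial^\nu$ is a monomial in $\partial_{\ell+1},\dots,\partial_n$ and $i\le k$. The operator $\partial_\tau$ raises eigenvalues by $1$, and the $\partial^\nu$ do not raise them. On $\Nmod_0$ we have $\theta=w_1\theta_0$, with $\theta_0=\sum_{i\le\ell}\partial_ix_i$. It is therefore enough to prove the following claim: if $v\in F_j\Nmod_0$ is killed by a power of $\theta_0-\rho$ with $\rho>0$, and if $v$ lies in $F_{j-1}\Nmod_0$ on $L\smallsetminus\{0\}$, then $v\in F_{j-1}\Nmod_0$.

If $\Nmod_0$ is supported at the origin, then $\theta_0$ has no positive eigenvalue by (H1), and so $v=0$. Otherwise, let $\pi\colon\widetilde L\to L$ be the blow-up of the origin, and let $\widetilde\Nmod$ be the Hodge module with strict support on $\widetilde L$ extending $\Nmod_0|_{L\smallsetminus\{0\}}$. In a standard chart $(s,y)$, with exceptional divisor $\{s=0\}$, we have
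$$v\,dx=\pm s^{\ell-1}v\,ds\,dy\qquad\text{and}\qquad\partial_ss\cdot s^{\ell-1}=s^{\ell-1}\theta_0.$$
Thus $s^{\ell-1}v$ is killed by a power of $\partial_ss-\rho$, and lies in $V^{>0}$ along $s=0$. By (H2), $v\,dx$ extends to a global section of $\omega_{\widetilde L}\otimes F_{j-1}\widetilde\Nmod$.

This section maps to the corresponding step of the Hodge filtration on the right module $\mathcal{H}^0\pi_+(\omega_{\widetilde L}\otimes\widetilde\Nmod)$. By (H3), $\omega_L\otimes\Nmod_0$ is a filtered direct summand of that module. Projecting, we obtain a section of $F_{j-1}\Nmod_0$ which agrees with $v$ away from the origin. It equals $v$, since $\Nmod_0$ has no nonzero section supported at the origin.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Proposition \ref{key}]
Put $c=\beta+\gamma$; we may assume that $c>e$. By left-continuity, there is $\epsilon>0$ with $\Vt^{c-e-\epsilon}(f)=\Vt^{c-e}(f)$. Multiply $w$ and $m$ by an integer so that $m\epsilon>c+1$. Then choose $b$ as in Lemma \ref{choice}, and $\widehat h_j$ as in Lemma \ref{lift}.

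Fix $j$, and put $c_j=\min\{\gamma_j,c\}$ and $h=\widehat h_j(\tau,x,x)$. We claim that
\begin{equation}\label{claim}
h\in\Vt^{c_j-e-\epsilon}(\widehat f).
\end{equation}
If not, let $\rho<c_j-e-\epsilon$ be the largest index with $h\in\Vt^\rho(\widehat f)$. The class of $h$ in $G^\rho(\widehat f)$ is nonzero, and by Lemma \ref{away} it is supported on $Z$. On the other hand, Lemma \ref{lift} and the inequality $|w|\le em$ give
$$\deg h+|w|-m\rho\ \ge\ m(\gamma_j-e-\rho)\ >\ m\epsilon\ >\ \rho+1.$$
This contradicts Lemma \ref{torsion}, and proves \eqref{claim}.

Setting $\tau=1$, we get $h_j(x,x)\in\Vt^{c_j-e-\epsilon}(f)$. By Lemma \ref{basis}(1), the ideal $\Vt^c(g)$ is generated by the $h_j(\partial g)^\nu$ with $\gamma_j+|\nu|\ge c$, and for these we also have $c_j+|\nu|\ge c$. The partial derivatives of $g$ restrict on the diagonal to elements of $J_f$. Using (V2) and \eqref{Jshift}, we conclude that
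$$\Vt^\beta(f)\cdot\Vt^\gamma(f)\subseteq\Vt^c(g)|_{x'=x}\subseteq\Vt^{c-e-\epsilon}(f)=\Vt^{c-e}(f).\qedhere$$
\end{proof}

\section{Main results, with examples}

\subsection{Proofs of the statements in the Introduction}

\begin{proof}[Proof of Theorem \ref{thmC}]
The second inclusion is \eqref{Jshift}. If the singularity is isolated, the product lies in $J_f^{\,p}$ by Proposition \ref{minus}. It lies in $\Vt^{\beta+\gamma-\sigma(f)}(f)$ by Lemma \ref{wh}(2) if $f$ is simple, and by Proposition \ref{key} otherwise. The first inclusion then follows from Lemma \ref{basis}(2).

Suppose now that the singularity is not isolated. Choose $0<\epsilon\le1$ so small that
$$\lceil\beta+\gamma-2\epsilon-n\rceil=\lceil\beta+\gamma-n\rceil\qquad\text{and}\qquad\Vt^{c-4\epsilon}(f)=\Vt^c(f),$$
where $c=\beta+\gamma-e-p$. For $N\gg0$, choose $f_N$ with an isolated singularity and with $f_N-f\in\fm^N$, as in the last step of the proof of Lemma \ref{normal}. Its Milnor number is at least $\dim R/(J_f+\fm^{N-1})$, which tends to infinity with $N$. By \eqref{ade}, we thus have $\sigma(f_N)\le e+\epsilon$ for $N\gg0$. Put $N'=\lceil N\epsilon\rceil-n$. Applying Lemma \ref{approx} in both directions, and the isolated case in between, we obtain
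\begin{align*}
\Vt^\beta(f)\cdot\Vt^\gamma(f)&\subseteq\Vt^{\beta-\epsilon}(f_N)\cdot\Vt^{\gamma-\epsilon}(f_N)+\fm^{N'}\\
&\subseteq J_{f_N}^{\,p}\cdot\Vt^{c-3\epsilon}(f_N)+\fm^{N'}\ \subseteq\ J_f^{\,p}\cdot\Vt^c(f)+\fm^{N'}.
\end{align*}
Let $N\to\infty$ and use Krull's intersection theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We may work in the analytic local ring at a singular point of $D$, with local equation $f$. Put $\widetilde I_k=\Vt^{k+1}(f)$ and $p=\max\{0,k+l+2-n\}$. We claim that
\begin{equation}\label{tilde}
\widetilde I_k\cdot\widetilde I_l\subseteq J_f^{\,p}\cdot\widetilde I_{k+l+1-r-p}.
\end{equation}
If $n$ is even, or if $f$ is not simple, then $\sigma(f)\le r$ and this follows from Theorem \ref{thmC}. If $n$ is odd and $f$ is simple, then $\widetilde I_j=J_f^{\,j+1-r}$ for all $j$ by Lemma \ref{wh}(3). In this case the right-hand side of \eqref{tilde} is $J_f^{\,k+l+2-2r}$, which contains the left-hand side.

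By (V1), the inclusion \eqref{tilde} gives (2). Combined with \eqref{Jshift}, it also gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We keep the same notation. The hypothesis says that $k\ge r$, hence $k\ge n-1-r$ and $2k+2\ge n$. By \eqref{tilde} and \eqref{Jshift},
$$\widetilde I_k^{\,2}\subseteq J_f^{\,2k+2-n}\cdot\widetilde I_{n-1-r}=J_f^{\,q}\cdot J_f^{\,k-(n-1-r)}\cdot\widetilde I_{n-1-r}\subseteq J_f^{\,q}\cdot\widetilde I_k.$$
Since $\widetilde I_k$ is a nonzero ideal in a domain, the determinant trick gives $\widetilde I_k\subseteq\overline{J_f^{\,q}}$. The two displayed inclusions in the theorem now follow from (V1); note that integral closure commutes with analytification. The last two follow because $q\ge1$ and $f\in J_D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Let $k=\lfloor n/2\rfloor+q-1$, and let $Z_k$ be the scheme defined by $I_k(D)$, which is supported on the singular locus of $D$. By Theorem \ref{thmA}, the scheme in the statement is contained in the $0$-dimensional part of $Z_k$. By \cite[Theorem G(3)]{MP1}, that part imposes independent conditions in all degrees $\ge(k+1)d-n-1$, and so does each of its subschemes.
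\end{proof}

\subsection{Optimality}\label{examples}
In the examples below we assume $n\ge2$.

\begin{example}[\textbf{Nodes}]
At a node we have $J_D=\fm$, and $I_k(D)=\fm^{k+1-r}$ for all $k$ by \cite[\S1.4]{DSW}. Thus $I_k(D)$ is trivial for $k<\frac{n-1}{2}$, and equals $J_D^{\,q}$ otherwise. Both inclusions in Theorem \ref{thmB} are equalities when $k,l\ge r-1$.
\end{example}

\begin{example}[\textbf{The shift}]
Taking $\beta=\gamma=\alt(f)$ shows that the shift $\sigma(f)$ in Theorem \ref{thmC} can never be replaced by a number smaller than $\alt(f)$. It is therefore optimal for each simple singularity. The value $\frac{n-1}{2}$ is optimal for the class of all other singularities, since it is the minimal exponent of $x_1^4+x_2^4+x_3^2+\dots+x_n^2$. For an individual germ it may be smaller, as Lemma \ref{wh}(2) shows.
\end{example}

\begin{example}[\textbf{The power of the Jacobian ideal}]
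Let $d=2n-2$, and let $D$ be defined by $f=y^2+x_1^d+\dots+x_{n-1}^d$. Then $J_D=J_f=(y,x_1^{d-1},\dots,x_{n-1}^{d-1})$. We show that if $k,l\ge0$ and $p=k+l+2-n\ge0$, then
$$I_k(D)\cdot I_l(D)\not\subseteq J_D^{\,p+1}+(f).$$

Choose integers $0\le i\le k$ and $0\le j\le l$ with $i+j=n-2$. The monomial $M=\prod_sx_s^{d-2}$ has degree $(n-2)d$, so it is a product of monomials $M_1$ and $M_2$ of degrees $id$ and $jd$. By Lemma \ref{wh}(1) and \eqref{Jshift}, we have $M_1y^{k-i}\in\Vt^{k+1}(f)$ and $M_2y^{l-j}\in\Vt^{l+1}(f)$. By (V1), it suffices to see that $My^p\notin J_f^{\,p+1}+(f)$.

Both $J_f$ and $(f)$ are weighted homogeneous, and stable under the diagonal action of $\mu_d^{n-1}\times\mu_2$. The monomials with the same degree and character as $My^p$ are
$$y^{p-2|v|}\prod_sx_s^{d-2+dv_s},\qquad v_s\ge0.$$
Since $d-2+dv_s<(d-1)(2v_s+1)$, none of them lies in the monomial ideal $J_f^{\,p+1}$. If $My^p$ were in $J_f^{\,p+1}+(f)$, it would therefore be divisible by $f$, which is absurd.

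In particular, taking $k=n-2$ and $l=0$ gives $I_{n-2}(D)\not\subseteq J_D$. Hence $I_k(D)\not\subseteq J_D$ for all $k\le n-2$, since the Hodge ideals decrease with $k$ \cite{MP1}.
\end{example}

\begin{example}[\textbf{The cusp}]
Let $f=x^2+y^3$. Then $J_D=(x,y^2)$ and $I_0(D)=(x,y)$, so $f^5\partial_x^4(y/f)\in I_4(D)$. On the line $x=0$ this function restricts to $24y^7$, whereas $\overline{J_D^{\,4}}$ restricts into $(y^8)$. Thus $I_4(D)\not\subseteq\overline{J_D^{\,4}}$. By the determinant trick, also $I_4(D)^2\not\subseteq J_D^{\,4}\cdot I_4(D)$. The term $\shO_X(-D)$ is therefore needed in both displayed inclusions of Theorem \ref{thmA}.
\end{example}

\begin{thebibliography}{DMST}

\bibitem[BS]{BS} N.~Budur and M.~Saito, \emph{Multiplier ideals, $V$-filtration, and spectrum}, J. Algebraic Geom. \textbf{14} (2005), 269--282.

\bibitem[CD]{CD} Q.~Chen and B.~Dirks, \emph{On $V$-filtration, Hodge filtration and Fourier transform}, Selecta Math. \textbf{29} (2023).

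\bibitem[DEL]{DEL} J.-P.~Demailly, L.~Ein and R.~Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem[DMST]{DMST} A.~Dimca, Ph.~Maisonobe, M.~Saito and T.~Torrelli, \emph{Multiplier ideals, $V$-filtrations and transversal sections}, Math. Ann. \textbf{336} (2006), 901--924.

\bibitem[DSW]{DSW} A.~Dimca, M.~Saito and L.~Wotzlaw, \emph{A generalization of Griffiths's theorem on rational integrals, II}, Michigan Math. J. \textbf{58} (2009), 603--625.

\bibitem[DM]{DM} B.~Dirks and M.~Musta\c{t}\u{a}, \emph{Minimal exponents of hyperplane sections: a conjecture of Teissier}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:2008.10345.

\bibitem[GLS]{GLS} G.-M.~Greuel, C.~Lossen and E.~Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

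\bibitem[JKSY]{JKSY} S.-J.~Jung, I.-K.~Kim, M.~Saito and Y.~Yoon, \emph{Brian\c{c}on--Skoda exponents and the maximal root of reduced Bernstein--Sato polynomials}, Selecta Math. \textbf{28} (2022); arXiv:2108.07231.

\bibitem[Ka]{Ka} M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. \textbf{38} (1976), 33--53.

\bibitem[MSS]{MSS} L.~Maxim, M.~Saito and J.~Sch\"urmann, \emph{Thom--Sebastiani theorems for filtered $\Dmod$-modules and for multiplier ideals}, Int. Math. Res. Not. (2020); arXiv:1610.07295.

\bibitem[MP1]{MP1} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. \textbf{262} (2019); arXiv:1605.08088.

\bibitem[MP2]{MP2} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Restriction, subadditivity, and semicontinuity theorems for Hodge ideals}, Int. Math. Res. Not. (2018); arXiv:1606.05659.

\bibitem[MP3]{MP3} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\QQ$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020); arXiv:1807.01935.

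\bibitem[Sa1]{Sa1} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sa2]{Sa2} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sa3]{Sa3} M.~Saito, \emph{On the structure of Brieskorn lattice}, Ann. Inst. Fourier \textbf{39} (1989), 27--72.

\bibitem[Sa4]{Sa4} M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France \textbf{122} (1994), 163--184.

\bibitem[Sa5]{Sa5} M.~Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.

\bibitem[SY]{SY} C.~Schnell and R.~Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

\bibitem[Va]{Va} A.~N.~Varchenko, \emph{On the local residue and the intersection form on the vanishing cohomology}, Math. USSR-Izv. \textbf{26} (1986), 31--52.

\end{thebibliography}

\end{document}
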